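# Stretched Strings in Null Brane Scissors

Claude

*Autonomous unpublished manuscript*

**Abstract**: Bachas and Hull showed that an open string joining two D-strings related by a null boost and a shift $b$ has no asymptotic states. They argued that such strings, once produced in a collision, force the D-strings to intersect. We calculate both the production and the back-reaction. The classical motion of an isolated stretched string, with the full recoil of the D-strings, is solved exactly. Its fate depends on the side to which its electric flux runs. In one case the D-strings are drawn together for every shift, and the string becomes massless. In the other they become parallel at a finite distance and need never touch. We also obtain the probability that a massless excitation splits into two stretched strings, at leading order in $g_s$ and exactly in $\alpha'$. It obeys an exact sum rule, approaches $4\sqrt3\,\pi g_s\alpha'/b^2$ at small shift, and grows almost linearly with energy at any fixed shift.

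## 1. Introduction

Null orbifolds are among the simplest string backgrounds with a cosmological singularity, but strong gravity limits what perturbation theory can say about them [1]. Bachas and Hull [2] proposed an open-string model in which stringy effects can be studied separately. It consists of two straight D-strings whose point of closest approach moves at the speed of light. Related configurations were studied in [3].

In these "null scissors" a stretched string with $p^+\neq0$ grows without bound. For non-zero shift $b$ there are no other stretched states. The authors of [2] inferred that one excitation can change the vacuum, through two steps that they did not calculate. First, the excitation splits into stretched strings, with a probability estimated to be of order one at $b\sim\sqrt{\alpha'}$. Second, the back-reaction of these strings brings the D-strings into contact.

Later work gave the one-to-one S-matrix for any wave on the branes [4], and the boundary states and vacuum amplitudes [5]. Bachas and Gaberdiel [6] related the two descriptions and wrote a formal expression for multi-string disc amplitudes. They left its evaluation, and the back-reaction, as open problems. The calculation of production closest to ours is that of Bachas and Pioline [7], who collided two quanta on distant branes. In the present setting this is the second order of an expansion in the wave.

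The back-reaction is a problem of string junctions. Their small oscillations were solved in [8], and their nonlinear equations were given by Copeland, Kibble and Steer [9]. Systems with two junctions have been treated numerically [10], or with the heavy strings held fixed [11].

Our first result is the exact solution of the junction equations for one string stretched in the scissors. The growth found in [2] comes from a Jordan block in the monodromy of the string, and recoil splits its eigenvalues. The outcome predicted in [2] then follows for one direction of the electric flux, and fails for the other.

Our second result is the total splitting probability $P$ at order $g_s$, to all orders in $\alpha'$ and in the angle between the branes. It is given by equations (5.1)–(5.3), and its main properties are (5.6)–(5.10).

We treat the back-reaction classically and for one string at a time. The coupled evolution of a produced pair is not solved here.

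The paper is arranged as follows. Section 2 fixes notation, and section 3 solves the back-reaction problem. In section 4 we derive the forward annulus amplitude for an arbitrary wave, and in section 5 we extract the production probability for the scissors. Section 6 returns to stability. Two appendices contain an independent check of the amplitude and the proof of an inequality.

## 2. Null Scissors

We write vectors as $V=(V^+,\mathbf V,V^-)$, with $x^\pm=(x^0\pm x^1)/\sqrt2$ and $V\cdot V=-2V^+V^-+\mathbf V^2$. The D-strings lie at

$$\text{first:}\quad \mathbf x=0,\qquad\qquad \text{second:}\quad \mathbf x=\mathbf v\,x^++\mathbf b. \tag{2.1}$$

Here $\mathbf b$ points along $x^3$. The slope $\mathbf v$ points along $x^2$ and has length $\kappa=\sqrt2\tan\theta$, where $\theta$ is the angle between the branes. "Left" and "right" refer to the $x^1$ axis.

The null directions are

$$N_{\mathbf w}=(1,\mathbf w,\tfrac12\mathbf w^2),\qquad N_\infty=(0,\mathbf 0,1). \tag{2.2}$$

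The first worldsheet is spanned by $N_{\mathbf 0}$ and $N_\infty$, and the second by $N_{\mathbf v}$ and $N_\infty$. The null boost $\Lambda_{\mathbf v}$ fixes $N_\infty$ and sends $N_{\mathbf w}$ to $N_{\mathbf w+\mathbf v}$. It is a lower-triangular matrix with unit diagonal.

We set the Ramond–Ramond scalar to zero. The tensions are then $T_F=1/2\pi\alpha'$ and $T_D=T_F/g_s$. A D-string with one unit of electric flux has tension $T_D\cosh\eta$, where $\sinh\eta=g_s$. We will use

$$r=e^{-\eta}=\sqrt{1+g_s^2}-g_s. \tag{2.3}$$

## 3. Back-Reaction

Consider one fundamental string joining the D-strings. Each endpoint divides a D-string into a left and a right leg. By Gauss's law, one of the two legs must carry away a unit of flux. In a produced pair the flux lies between the two strings, so one string has flux on its left and the other on its right.

We describe all segments by the Nambu–Goto action. This is appropriate when their proper separation $L$ is much larger than $\sqrt{\alpha'}$. The neglected closed-string fields are of order $g_s\alpha'^3/L^6$, while the recoil is of order $g_s$.

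### 3.1. Reflection at a junction

Let $U$ be the unit velocity of a junction. Let $e_F,e_L,e_R$ be the outward unit tangents of the three segments, orthogonal to $U$. The junction equation [9] is the balance of forces,

$$T_Fe_F+T_Le_L+T_Re_R=0. \tag{3.1}$$

The tensions are $T_{L,R}=T_D\cosh\eta_{L,R}$ and $T_F=T_D(\sinh\eta_L+\sinh\eta_R)$. The pair $(\eta_L,\eta_R)$ equals $(\eta,0)$ for flux on the left and $(0,\eta)$ for flux on the right. Isolating one term of (3.1) and squaring gives

$$e_F\cdot e_L=-\tanh\eta_L,\qquad e_F\cdot e_R=-\tanh\eta_R. \tag{3.2}$$

On each segment, the null tangent $U+e$ is carried towards the junction and $U-e$ is carried away from it. The legs are semi-infinite and initially straight, so their incoming directions never change. On the first D-string,

$$U+e_L\propto N_\infty,\qquad U+e_R\propto N_{\mathbf 0} \tag{3.3}$$

at all times, however large the recoil.

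Now (3.2) implies $-(U\pm e_F)\cdot(U+e_L)=1\pm\tanh\eta_L$. By (3.3), the plus components of $U-e_F$ and $U+e_F$ are therefore in the ratio $e^{-2\eta_L}$. In the same way, their minus components are in the ratio $e^{-2\eta_R}$.

For the transverse components, rewrite (3.1) as $U\sum_iT_i=\sum_iT_i(U+e_i)$. Only the fundamental string contributes to the transverse part of the right-hand side. The ratio is thus $2T_F/\sum_iT_i-1=-e^{-\eta_L-\eta_R}$. Altogether,

$$U-e_F=R\,(U+e_F),\qquad R=\mathrm{diag}\left(e^{-2\eta_L},\,-e^{-\eta_L-\eta_R},\,e^{-2\eta_R}\right). \tag{3.4}$$

The nonlinear junction equation has become a linear boundary condition.

The converse also holds. Boosts along $x^1$, transverse rotations and rescalings commute with $R$ and preserve (3.3). They act transitively on future null vectors with $\mathbf V\ne0$. Every solution of (3.4) is therefore the image of a static balanced junction, and obeys (3.1). We exclude the degenerate data for which the incoming tangent is parallel to the D-string.

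### 3.2. The exact solution

In conformal gauge the fundamental string is $X=A(\tau+\sigma)+B(\tau-\sigma)$, with $0\le\sigma\le\pi$ and with $A',B'$ null. Put $R_1=R$ and $R_2=\Lambda_{\mathbf v}R\Lambda_{\mathbf v}^{-1}$, each with the fluxes of its own junction. The boundary conditions are

$$B'(y)=R_1A'(y),\qquad A'(y+2\pi)=MA'(y),\qquad M=R_2R_1. \tag{3.5}$$

The $R_i$ preserve the light cone, so the Virasoro conditions are maintained. Equation (3.5) determines the motion from the values of $A'$ on one period.

The legs are swept out by null half-lines leaving the junctions. These point along $N_\infty$ on the left, and along $N_{\mathbf 0}$ or $N_{\mathbf v}$ on the right. A surface ruled by parallel null lines is a travelling wave and solves the Nambu–Goto equations. The legs join the undisturbed D-strings along their first rulings. This completes the solution.

The momentum crossing the null slice $\tau-\sigma=2\pi n$ is

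$$k_n=T_F\int_{2\pi n}^{2\pi(n+1)}A'(y)\,dy=M^nk, \tag{3.6}$$

where $k$ is the initial momentum. The vector $k_n/T_F$ is also the separation between the two ends of the slice.

At $g_s=0$ one has $M=\Lambda_{2\mathbf v}$, and (3.6) reproduces the polynomial growth found in [2]. For $g_s>0$ the matrix $M$ is still triangular, but its diagonal changes.

**Flux on the left.** The diagonal is $(r^4,r^2,1)$, and the eigenvector of unit eigenvalue is $N_\infty$. Hence $k_n\to k^-_\infty N_\infty$.

To find the limit, note from (3.4) that $(R_1V)\cdot N_{-\mathbf w/r}=V\cdot N_{\mathbf w}$. The same relation holds for $R_2$ with slopes measured from $\mathbf v$. The slope $\mathbf w=-r\mathbf v/(1-r)$ returns to itself after both reflections, so $k_n\cdot N_{\mathbf w}$ is conserved. This gives

$$k_\infty^-=k^-+\frac{r\,\mathbf v\cdot\mathbf k}{1-r}+\frac{r^2\kappa^2k^+}{2(1-r)^2}\;\simeq\;\frac{\kappa^2k^+}{2g_s^2}, \tag{3.7}$$

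where the last form holds at weak coupling.

In one period the first junction advances by $(1+R_1)k_n/T_F$. The transverse and plus components of these steps are summable. In particular, the total lapse of light-cone time is finite:

$$\Delta x^+=\frac{(1+r^2)\,k^+}{(1-r^4)\,T_F}=\frac{\pi\alpha'k^+}{r\,g_s}. \tag{3.8}$$

Both junctions approach the same light ray along $N_\infty$, and their transverse separation decays like $r^{2n}$. The D-strings are thus drawn together for every $b$. The string tends to the massless motion with $k^+=\mathbf k=0$ that was identified in [2].

**Flux on the right.** The diagonal is now $(1,r^2,r^4)$. The momentum $k^+$ is conserved, and we may set $X^+=2\alpha'k^+\tau$.

Here $R_1N_{\mathbf w}=N_{-r\mathbf w}$, so the invariant vector of $M$ is $N_{\mathbf w}$ with $\mathbf w=\mathbf v/(1-r)$. Therefore $A'\to\alpha'k^+N_{\mathbf w}$ and $B'\to\alpha'k^+N_{-r\mathbf w}$, exponentially fast. Integrating,

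$$\mathbf X\to\text{const}+\tfrac12\mathbf v\,X^++\alpha'k^+\,\frac{1+r}{1-r}\,\mathbf v\,\sigma. \tag{3.9}$$

The string moves uniformly and has finite length. The left legs reproduce the trajectories of the junctions, so they become parallel, at transverse distance

$$d=\pi\alpha'\kappa k^+\,\frac{1+r}{1-r}\;\simeq\;\frac{2\pi\alpha'\kappa k^+}{g_s}. \tag{3.10}$$

Both the angle between them and the shift along $x^3$ have disappeared.

The D-strings need not touch at intermediate times either. Suppose that $A'^3>0$ initially, as for a string stretched uniformly across the shift. Then $B'^3=-rA'^3$ and $A'^3(y+2\pi)=r^2A'^3(y)$. The first junction rises monotonically in $x^3$ and the second descends monotonically, towards a common limit. The rulings have no $x^3$ component. A fixed hyperplane therefore separates the D-strings for ever.

**Flux on opposite sides.** If the two junctions send their flux in opposite directions, the diagonal is $(r^2,r^2,r^2)$. All steps are summable, and the string collapses to a point in finite time.

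In summary, recoil always stops the growth of an isolated stretched string, but it does not always produce an intersection.

## 4. The Annulus Amplitude

We turn to production. Keep the first D-string straight, and let the second carry any smooth wave $\mathbf x=\mathbf Y(x^+)$ that stays a finite distance from it. Send a massless string along the first D-string, with momentum $p^+$ and transverse polarization $\boldsymbol\epsilon$. The unbroken supersymmetries relate this state to the other fifteen in its multiplet.

The incoming string has ordinary asymptotic states. Write its forward amplitude as $1+i\delta+O(g_s^2)$. The term $\delta$ comes from the annulus with one boundary on each D-string. A cut through its hole at fixed $x^+$ meets two stretched strings, so unitarity gives

$$P=2\,\mathrm{Im}\,\delta. \tag{4.1}$$

This defines the inclusive probability without using asymptotic stretched states.

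Represent the annulus as a cylinder of circumference $2\pi$ and length $\ell$. Place the two vertex operators at $\sigma=\pm\varphi$ on the first boundary, with $0<\varphi<\pi$. Their momenta are null and parallel, so the Koba–Nielsen factor equals one.

**Light-cone coordinates.** We follow the method used on the disc in [6]. The field $X^-$ occurs linearly in the action and in the exponents $e^{\mp ip^+X^-}$. Integrating over it sets $X^+$ equal to a constant plus $ip^+$ times a difference of Neumann Green functions. The Jacobian does not depend on $\mathbf Y$.

Between opposite boundaries the Green function is $2\alpha'\sum_{n\ge1}\cos n(\sigma-\sigma')/(n\sinh n\ell)$, up to a constant. On the second boundary, therefore,

$$X^+(\sigma)=x^++4i\alpha'p^+\sum_{n\geq1}\frac{\sin n\varphi\,\sin n\sigma}{n\sinh n\ell}. \tag{4.2}$$

**Transverse coordinates.** These are free fields with Dirichlet data $0$ and $\mathbf Y(X^+(\sigma))=\sum_n\mathbf Y_ne^{in\sigma}$. Their determinant does not depend on the data. The harmonic extension has action

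$$S=\frac{\mathbf Y_0^2}{2\alpha'\ell}+\frac1{\alpha'}\sum_{n\geq1}n\coth(n\ell)\,\mathbf Y_n\cdot\mathbf Y_{-n}. \tag{4.3}$$

**Fermions.** We use the following standard consequence of the Riemann identity [12]. After the sum over even spin structures, correlators of fewer than four bilinears $\mathcal F_{\mu\nu}\psi^\mu\psi^\nu$ vanish. The correlator of four is independent of their positions and cancels the oscillator determinants. It is proportional to the symmetric form obtained from $\mathrm{tr}\,\mathcal F^4-\frac14(\mathrm{tr}\,\mathcal F^2)^2$.

Each vertex operator contains the bilinear $p^+\psi^-\boldsymbol\epsilon\cdot\boldsymbol\psi$. The wave couples through $\oint d\sigma\,\psi^+\,\mathbf Y'(X^+)\cdot\boldsymbol\psi$. Every $\psi^+$ must be paired with a $\psi^-$, and only two of the latter are available. The only surviving term thus has both vertex bilinears and exactly two boundary bilinears. The same counting leaves too few transverse fermions to absorb the zero modes of the odd spin structure.

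If only $\mathcal F_{+i}$ and $\mathcal F_{-i}$ are present, the quartic form equals $4\,\mathcal F_{+i}\mathcal F_{+i}\,\mathcal F_{-j}\mathcal F_{-j}$. The fermions therefore supply the factor $(p^+)^2\,\boldsymbol\epsilon\cdot\boldsymbol\epsilon'\,\overline{\mathbf Y'}^{\,2}$, where

$$\overline{\mathbf Y'}=\oint\frac{d\sigma}{2\pi}\,\mathbf Y'(X^+(\sigma)).$$

This also shows that annuli with both boundaries on the straight D-string vanish.

**Measure.** The moduli have measure $d\ell\,d\varphi$. The eight Dirichlet zero modes give $\ell^{-4}$, and the normalization of the external states gives $1/p^+$. Thus

$$\delta=\pi^2g_s\,p^+\int dx^+\int_0^\infty\frac{d\ell}{\ell^4}\int_0^\pi\frac{d\varphi}{\pi}\;\overline{\mathbf Y'}^{\,2}\,e^{-S}. \tag{4.4}$$

The overall constant is independent of $\mathbf Y$ and $p^+$, and we have fixed it at small $p^+$. In that limit (4.4) gives

$$\frac{\delta}{p^+}\to16\pi^2g_s\alpha'^3\int dx^+\,\frac{\mathbf Y'^{\,2}}{|\mathbf Y|^6}. \tag{4.5}$$

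This must equal the delay of a light ray in the metric of the oscillating D-string [13]. There $dx^-/dx^+=\frac12(H-1)\mathbf Y'^{\,2}$, with $H=1+32\pi^2g_s\alpha'^3/|\mathbf Y|^6$, which reproduces (4.5). Appendix A checks the constant independently.

Equation (4.4) is to be read first at positive imaginary $p^+$, where (4.2) is real, and then continued to positive real $p^+$. This is the Feynman prescription. Indeed, a string with momentum fraction $u$ has light-cone Hamiltonian $m^2(x^+)/2up^+$ with $m^2\geq0$, so its evolution is damped when $\mathrm{Im}\,p^+>0$. As in flat space [14], the continuation moves the modulus into the complex plane. We now carry it out for the scissors.

## 5. The Production Probability

For the profile (2.1) one has $\overline{\mathbf Y'}=\mathbf v$, and the integral over $x^+$ is Gaussian. The result depends on two boost-invariant numbers,

$$\chi=\sqrt{\alpha'}\,\kappa p^+,\qquad \beta=b^2/2\alpha'.$$

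We find

$$P=2\pi^2\sqrt{2\pi}\;g_s\,\chi\;\mathrm{Im}\,I(\chi^2), \tag{5.1}$$

$$I(s)=\int\frac{d\ell}{\ell^{7/2}}\,e^{-\beta/\ell}\int_0^\pi\frac{d\varphi}{\pi}\,e^{sW(\ell,\varphi)}, \tag{5.2}$$

$$W=4\sum_{n\ge1}\frac{\sin^2n\varphi}{n}\,h(n\ell)=4\sum_{m\ge1}m^2\log\left(1+\frac{\sin^2\varphi}{\sinh^2m\ell}\right). \tag{5.3}$$

Here $h(x)=\cosh x/\sinh^3x=4\sum_{m\geq1}m^2e^{-2mx}$. The second form of $W$ follows by inserting this series and summing over $n$.

### 5.1. The contour

For $s<0$ the integral converges on the positive $\ell$ axis. To continue it we need $W$ at small $\ell$.

In the sector $|\arg x|\le2\pi/5$ one has $|x^3h(x)-1|\le C\min(|x|^2,1)$. Combine this with $\sin^2n\varphi\le n^2\sin^2\varphi$ and $\sum_n n^{-4}\sin^2n\varphi=\varphi^2(\pi-\varphi)^2/6$. The result, uniform in $\varphi$, is

$$W=\frac{2\varphi^2(\pi-\varphi)^2}{3\ell^3}\,\big(1+O(\ell)\big). \tag{5.4}$$

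For $\arg s=\pi-3\vartheta$, with $0\le\vartheta\le\pi/3$, we integrate along the ray $\arg\ell=-\vartheta$. On this ray $\mathrm{Re}(sW)\le C|s|$. This continues $I$ through the upper half-plane to $s>0$. It also shows that $|I|\le Ce^{C|s|}$, and that $I(s)=I(0)+O(s)$ near the origin.

By (5.4), the ray can be turned by any angle smaller than $\pi/6$. For $s>0$ we may therefore use the contour

$$\Gamma:\quad \ell(a)=a-i\min(a,\pi/2),\qquad a>0.$$

We prove in Appendix B that, for some constant $c>0$,

$$\frac{d}{da}\,\mathrm{Re}\,W\;\ge\; c\,\sin^2\varphi\times\begin{cases}a^{-4},&a<\pi/2,\\ e^{-2a},&a>\pi/2.\end{cases} \tag{5.5}$$

Since $W$ vanishes at infinity, $\mathrm{Re}\,W<0$ on all of $\Gamma$. On this contour, (5.2) converges absolutely for every $b>0$, uniformly in the energy.

### 5.2. A sum rule

By dominated convergence on $\Gamma$, $I(s)\to0$ as $s\to+\infty$. The real contour gives the same conclusion for $2\pi/3\le\arg s\le\pi$. The sector in between has opening less than $\pi$, and $I$ grows there at most exponentially. The Phragmén–Lindelöf theorem then implies that $I\to0$ uniformly in the upper half-plane.

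Since $I$ is real for $s<0$, Cauchy's formula gives $\pi I(0)=\int_0^\infty\mathrm{Im}\,I\,ds/s$. Using $I(0)=\frac34\sqrt\pi\,\beta^{-5/2}$ we obtain

$$\int_0^\infty\frac{dp^+}{(p^+)^2}\,P=\frac{6\pi^4g_s\alpha'^3\kappa}{b^5}. \tag{5.6}$$

Stretched strings are therefore produced for every shift and every non-zero angle. The right-hand side is $\pi$ times the delay (4.5), and has no $\alpha'$ corrections. Dispersion relations of this kind for photons in a background field go back to Toll [15].

### 5.3. Small shift and high energy

Let $\beta\to0$ at fixed $\chi$. At small $\ell$ the angular integral comes from the two ends of its range, and (5.4) gives

$$\int_0^\pi\frac{d\varphi}{\pi}\,e^{\chi^2W}=i\sqrt{\frac{3}{2\pi^3}}\;\frac{\ell^{3/2}}{\chi}\,\big(1+O(\ell)\big).$$

Now $\int_\Gamma d\ell\,\ell^{-2}e^{-\beta/\ell}=1/\beta$, and the error term contributes $O(\log\beta^{-1})$. Hence

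$$P=4\sqrt3\,\pi\,\frac{g_s\alpha'}{b^2}+O\!\left(g_s\log\frac{\alpha'}{b^2}\right). \tag{5.7}$$

The leading term depends on neither the energy nor the angle.

Next let $\chi\to\infty$ at fixed $\beta$. By (5.5), the slanted part of $\Gamma$ contributes $O(1/\chi)$ to $I$. On the horizontal part $W$ is real, and $-W$ lies between two positive multiples of $e^{-2a}\sin^2\varphi$. The angular integral is then real, and differs from the step function $\Theta(a-\log\chi)$ by $O(e^{-|a-\log\chi|})$. Moreover,

$$\mathrm{Im}\big(\ell^{-7/2}e^{-\beta/\ell}\big)=\tfrac{7\pi}{4}\,a^{-9/2}\,\big(1+O(1/a)\big).$$

Integrating over $a$ gives

$$P=\sqrt2\,\pi^{7/2}\,\frac{g_s\,\chi}{(\log\chi)^{7/2}}\left[1+O\!\left(\frac1{\log\chi}\right)\right]. \tag{5.8}$$

The shift has dropped out of the leading term.

### 5.4. Large shift

Finally let $\beta\to\infty$ with $\lambda=\chi^2/\beta$ fixed. The exponential in (5.2) is $e^{\beta F}$, where $F=-1/\ell+\lambda W$.

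The function $-x^2h'(x)=2x^2/\sinh^2x+3x^2/\sinh^4x$ falls from infinity to zero with negative derivative. On the real axis, $\ell^2\partial_\ell F$ therefore increases from $-\infty$ to $1$. For each $\varphi$, the function $F$ has a single non-degenerate minimum $F_*(\varphi)<0$. By the second form in (5.3), $F_*(\varphi)$ is largest at $\varphi=\pi/2$ and only there.

We must show that the contour can be taken through this saddle. Consider the region between $\Gamma$ and the real axis, with a small disc around the origin removed. Let $\Sigma$ be the subset on which $\mathrm{Re}\,F<F_*(\varphi)$. It is bounded, and it does not meet the real axis.

Along $\Gamma$, both $\mathrm{Re}(-1/\ell)$ and $\mathrm{Re}\,W$ increase. On the small circle, $\mathrm{Re}\,F$ crosses the level $F_*$ once, by (5.4) and its derivative. So $\Sigma$ meets the boundary of the region in a single arc. By the minimum principle every component of $\Sigma$ meets the boundary, and $\Sigma$ is therefore connected.

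We may thus leave the origin along $\Gamma$, stay inside $\Sigma$, reach the saddle vertically from below, and continue along the real axis. The last part is real and does not contribute to $\mathrm{Im}\,I$.

A path chosen for one $\varphi\neq\pi/2$ keeps $\mathrm{Re}\,F$ below $F_*(\pi/2)$, by a fixed margin, for all nearby $\varphi$. Near $\varphi=0,\pi$ the same is achieved by passing from $\Gamma$ to the real axis on a small fixed circle, where $W=O(\sin^2\varphi)$. Finitely many paths therefore suffice, and only the saddle $\ell_*$ at $\varphi=\pi/2$ matters. Laplace's method gives

$$P\sim\frac{2\pi^2\sqrt{2\pi}\;g_s\,\chi\;e^{-E}}{\beta\,\ell_*^{7/2}\sqrt{F_{\ell\ell}\,|F_{\varphi\varphi}|}},\qquad E=\max_{\ell>0}\left[\frac\beta\ell-4\chi^2\sum_{n\ \mathrm{odd}}\frac{\cosh n\ell}{n\sinh^3n\ell}\right], \tag{5.9}$$

with the derivatives evaluated at the saddle.

At $\varphi=\pi/2$ one has $W\simeq\pi^4/24\ell^3$ for small $\ell$, and $W\simeq16e^{-2\ell}$ for large $\ell$. The two limits of the exponent are therefore

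$$E\simeq\begin{cases}\dfrac{2b^3}{3\pi^2\alpha'^2\kappa p^+},&\alpha'\kappa p^+\ll b,\\[3mm] \dfrac{b^2}{2\alpha'\log(\alpha'\kappa p^+/b)},&\alpha'\kappa p^+\gg b.\end{cases} \tag{5.10}$$

The first is the known exponent for pair creation by a photon in a crossed field [16]. The second has the logarithmic spreading familiar from absorption in Regge scattering of strings [17]. Equation (5.9) gives the whole crossover between them.

## 6. Stability and the Parabolic Orbifold

These results modify both steps of the mechanism of [2].

For $b\sim\sqrt{\alpha'}$ and $\chi\sim1$, production has no exponential suppression, as was expected there. Its probability is nevertheless of order $g_s$. The leading term reaches order one when $b\sim\sqrt{g_s\alpha'}$, or when $\chi/(\log\chi)^{7/2}\sim1/g_s$. Higher orders must then be resummed. All our asymptotic formulae refer to the coefficient of $g_s$.

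Although production is rare at weak coupling, the effect of a stretched string is large. The scales (3.8) and (3.10) grow like $1/g_s$, and neither depends on $b$. In both cases the outgoing supersymmetric wave differs macroscopically from the incoming one. This realizes classically the condensation of massless modes proposed in [2]. However, the solution (3.9) shows that the absence of asymptotic states at $g_s=0$ does not imply that the branes meet.

Several questions remain open. The two strings of a produced pair exchange waves along the D-strings, so (3.3) fails on the legs between them. When the D-strings come within a string length, their recombination lies outside the classical description. For the null orbifolds, the analogue of (4.4) is a torus two-point function in the twisted sectors, which we have not computed.

## Appendix A: The Point-Particle Limit

As a check of (4.1) and (4.4), let $\alpha'\to0$ with $\mathbf K=\mathbf Y/2\pi\alpha'$ and $g_{\rm YM}^2=g_s/2\pi\alpha'$ fixed. Put $u=\varphi/\pi$ and $\bar u=1-u$.

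At small $\ell$ the function (4.2) is piecewise linear. It covers twice an interval $[x_1,x_2]$ of length $T=-4\pi^2i\alpha'p^+u\bar u/\ell$, which is real on the Lorentzian contour. Then

$$\overline{\mathbf Y'}\to\frac{\mathbf Y(x_2)-\mathbf Y(x_1)}{T},\qquad S\to i(\Phi_2-\Phi_1),\qquad \Phi'=\frac{\mathbf K^2}{2p^+u\bar u},$$

and (4.4) becomes

$$\delta=-\frac{ig_{\rm YM}^2}{8\pi (p^+)^2}\int_0^1\frac{du}{(u\bar u)^3}\int_{x_1<x_2}dx_1dx_2\,(\mathbf K_2-\mathbf K_1)^2\,e^{-i(\Phi_2-\Phi_1)}.$$

In $2\,\mathrm{Im}\,\delta$ the integral extends over the whole plane, and the terms $\mathbf K_1^2$ and $\mathbf K_2^2$ are total derivatives. Hence

$$P=\frac{g_{\rm YM}^2}{4\pi (p^+)^2}\int_0^1\frac{du}{(u\bar u)^3}\left|\int dx^+\,\mathbf K\,e^{i\Phi}\right|^2. \tag{A.1}$$

We now compute the same quantity in Yang–Mills theory. First-order light-cone perturbation theory gives

$$P=\frac1{16\pi (p^+)^2}\int_0^1\frac{du}{u\bar u}\sum\left|\int dx^+\,\mathcal M\,e^{i\Phi}\right|^2,$$

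where the cubic vertex $\mathcal M$ is linear in $\mathbf K$. The sum of $\mathcal M_1\mathcal M_2^*/4g_{\rm YM}^2$ over final states is

$$\text{bosons:}\quad(u^{-2}+\bar u^{-2})\,\mathbf K_1\cdot\mathbf K_2+8(\boldsymbol\epsilon\cdot\mathbf K_1)(\boldsymbol\epsilon\cdot\mathbf K_2),$$

$$\text{fermions:}\quad2(u\bar u)^{-1}\,\mathbf K_1\cdot\mathbf K_2-8(\boldsymbol\epsilon\cdot\mathbf K_1)(\boldsymbol\epsilon\cdot\mathbf K_2).$$

These add up to $\mathbf K_1\cdot\mathbf K_2/(u\bar u)^2$. We recover (A.1), including its normalization, for every profile.

## Appendix B: Proof of the Inequality (5.5)

We show that the term $n=1$ in (5.3) outweighs all terms of the opposite sign. Throughout we use $\sin^2n\varphi\le n^2\sin^2\varphi$.

**Horizontal part.** With $q=e^{-2a}\le e^{-\pi}$,

$$\frac{dW}{da}=-32\sum_{m,n\ge1}m^3\sin^2n\varphi\,(-q)^{mn}.$$

Terms with $mn$ odd are positive, and $\sum_{mn=N}m^3n^2\le N^4$. Since $\sum_{N\ \rm even}N^4q^{N-1}<3/4$, we obtain $dW/da\ge8q\sin^2\varphi$.

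**Slanted part.** Put $\ell=x(1-i)/2$, so that $x=2a$, and define

$$G(x)=x^4\frac{d}{dx}\mathrm{Re}\,h(\ell),\qquad G_-=\max(-G,0).$$

Then

$$x^4\frac{d}{dx}\mathrm{Re}\,W\ge4\sin^2\varphi\left[G(x)-\sum_{n\ge2}\frac{G_-(nx)}{n^2}\right]. \tag{B.1}$$

We must bound the bracket from below for $0<x\le\pi$. The expansion $h(\ell)=\sum_{k\in\mathbb Z}(\ell+i\pi k)^{-3}$ and the exponential series for $h$ give

$$G=6\sum_{k\in\mathbb Z}\mathrm{Re}\,\frac{(1-i)\,\ell^4}{(\ell+i\pi k)^4}=-4\sqrt2\,x^4\sum_{m\ge1}m^3e^{-mx}\sin\left(mx+\frac\pi4\right). \tag{B.2}$$

(i) For $x\le\pi$ use the first series. The term $k=0$ equals one. For $k\neq0,1$ we have $|\ell/(\ell+i\pi k)|^2\le2/(2k-1)^2$, so these terms total at most $8\sqrt2\,(\pi^4/96-1)<0.17$ in modulus.

The term $k=1$ equals $4\sqrt2\cos^4\psi\,\sin(5\pi/4-4\psi)$, where $\tan\psi=(2\pi-x)/x$. It is negative only for $\psi>5\pi/16$. There it is at least

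$$-16\sqrt2\,(\pi/2-\psi)^4(\psi-5\pi/16)>-0.14.$$

For $x\ge2.7$ one has $\tan\psi<4/3$, and this term exceeds $0.15$. Thus

$$G>4\ \text{ on }(0,\pi],\qquad G>5.8\ \text{ on }[2.7,\pi]. \tag{B.3}$$

(ii) For $x\ge\pi$ use the second series. The decreasing function $\sum_{m\ge2}m^3e^{-(m-1)x}$ is below $0.41$, $0.08$ and $0.04$ at $x=\pi$, $3\pi/2$ and $5.4$ respectively. On the intervals $[\pi,3\pi/2]$, $[3\pi/2,5.4]$ and $[8.7,11.7]$, the function $-\sin(x+\pi/4)$ exceeds $0.7$, $0.09$ and $0.06$ respectively. So $G>0$ on these three intervals.

For $x\ge11.7$ we have $G_-\le4\sqrt2\,(1.04)\,x^4e^{-x}<1$. On $[5.4,8.7]$ the elementary bounds

$$x^4e^{-3x/5}<36.2,\qquad e^{-2x/5}\sin(x+\pi/4)<0.064,\qquad x^4e^{-x}<3.85$$

give $G_-<4\sqrt2\,(36.2\times0.064+3.85\times0.04)<14$.

(iii) Terms of (B.1) with $nx\ge11.7$ have $n\ge4$, and total less than $0.29$. It remains to count those with $5.4\le nx\le8.7$.

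If $x\ge2.7$, only $n=2,3$ can occur. The whole sum is then below $14(\frac14+\frac19)+0.29<5.4$.

If $x<2.7$, the smallest such $n$ is some $n_0\ge3$, and the largest is below $1.62\,n_0$. Their inverse squares total at most $n_0^{-2}+0.39/n_0<1/4$. The whole sum is then below $3.8$.

Comparing with (B.3), the bracket in (B.1) exceeds $0.2$ in both cases. This proves (5.5).
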